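\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\dm}{\,d\mu}

\title{\bf A short proof of the sharp Adams inequalities\\ with exact growth conditions\\ on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Adams inequalities of Morpurgo and Qin for Riesz-like potentials on metric measure spaces are derived from a single estimate on the level sets of the potential. The proof is elementary and does not use O'Neil's lemma, the classical Adams inequality, or an optimal descending growth condition. It allows weaker hypotheses on the kernel and every exponent $p>0$. One clause of the original theorem, concerning critically integrable kernels, is shown to need an extra term on the right-hand side, and is proved with the optimal such term.
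\end{abstract}

\section{Introduction}

Let $T$ be an integral operator whose kernel resembles a Riesz kernel. Its order is a number $\be>1$, with conjugate exponent $q$. For the kernel $|x-y|^{\alpha-N}$ on $\R^N$ one has $\be=N/(N-\alpha)$ and $q=N/\alpha$. The sharp exponential estimates considered in this paper all have the form
\begin{equation}\label{general}
\int_{\{|Tf|\ge1\}}\frac{\exp\big[|Tf|^\be/A\big]}{|Tf|^\lambda}\dm\le C\,\mathcal R,
\qquad \|f\|_q^q+\kappa\|Tf\|_q^q\le1 .
\end{equation}

The \emph{classical Adams inequality} has $\lambda=\kappa=0$ and $\mathcal R=1+\mu\{|Tf|\ge1\}$. It goes back to Adams \cite{A}, who treated the Riesz potential of functions supported in a fixed set of finite measure. Fontana and Morpurgo extended it to spaces of finite measure in \cite{FM1}, and to arbitrary measure spaces in \cite{FM3}, for kernels that are in $L^\be$ at infinity (``critical integrability'').

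The \emph{Ruf inequality} has $\lambda=0$, $\kappa>0$ and $\mathcal R=1$. Its first versions, for Sobolev functions, are in \cite{Ruf}, \cite{LR}, \cite{LL}. The version for Riesz-like potentials on $\R^N$ is in \cite{FM2}.

The \emph{inequality with exact growth condition} has $\kappa=0$, $\lambda=p\be/q$ and $\mathcal R=\|Tf\|_p^p$. With $p=q$, it was found by Ibrahim, Masmoudi and Nakanishi \cite{IMN} for the gradient in the plane. It was extended to all dimensions and integer orders in \cite{MS1}, \cite{MS2}, \cite{LTZ}, \cite{MS3}, and to convolution potentials by Qin \cite{Qin}.

\smallskip
Morpurgo and Qin \cite[Theorem 1]{MQ} proved the last two inequalities on metric measure spaces, for all $p\ge1$ and without a doubling condition. Their proof, which builds on \cite{Qin}, is the only one we know in this generality. It combines an improved O'Neil lemma, a form of the classical Adams inequality, and an ``optimal descending growth condition''. The last ingredient requires a decomposition into many annuli, two stopping times, and an extremal problem for sequences. Further arguments handle the Ruf condition and the case of critical integrability.

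We give here a direct proof, which treats all cases at once. Put $u=Tf$ and let $A=1$. Where $|u|^\be\approx n$, an error of size $n^{-1/q}$ in $u$ changes $|u|^\be$ by a bounded amount. By Chebyshev's inequality, $|u|\le n^{-1/q}$ on at least half of every ball of measure $2\|u\|_p^p\,n^{p/q}$. We may therefore subtract from $k(x,\cdot)$ its average over such a portion of a ball centered at $x$, at no real cost. The new kernel is critically integrable beyond the scale
\[
t_n=4\|u\|_p^p\,n^{p/q},
\]
and H\"older's inequality leads to $\mu\{|u|^\be\ge n\}\le Ct_ne^{-n}$. The factor $n^{p/q}$ is exactly the denominator in \eqref{general}. The same computation shows that this bound can be nearly attained only for small $n$ or near a single value of $n$, and this allows us to sum over $n$. The other inequalities come from other choices of $t_n$.

Several ingredients have clear precedents. Splitting $f$ along a set where $|f|$ is largest goes back to O'Neil \cite{ON}, and it is the starting point of \cite{Qin} and \cite{MQ}. Those two papers also compare truncated potentials with averages of $Tf$, on a whole sequence of annuli. For singular integrals such a comparison is familiar from Cotlar's inequality \cite[Ch.~I]{St}. Our subtraction of one average plays the role that truncation has in first order problems \cite{Ruf}, \cite{LL}, \cite{FMQ}. Finally, comparing two nearly extremal levels is the idea behind the Adams--Garsia lemma \cite[Lemma 1]{A}. What we add is the subtraction at a scale that moves with the level, and a comparison of levels that tolerates this motion. No result from the papers just cited is used in the proof.

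\smallskip
Section \ref{statement} contains the hypotheses and the main theorem. In Section \ref{pfthm} the theorem is reduced to Proposition \ref{main}, which is proved in Section \ref{pfprop}. In Section \ref{example} we show by an example that one clause of \cite[Theorem 1]{MQ} fails as it is worded; see Remark \ref{clause}.

\section{Adams inequalities for Riesz-like potentials}\label{statement}

Let $\mu$ be a Borel measure on a metric space $(M,d)$. Write $B(x,r)$ for the closed ball and $V_x(r)$ for its measure. As in \cite{MQ}, each $V_x$ is assumed finite and continuous on $[0,\infty)$, with $V_x(0)=0$. In particular $\mu$ is $\sigma$-finite. By intersecting with growing balls, one sees that a measurable set has subsets of every smaller measure. The decreasing rearrangement of $g$ is
\[
g^*(t)=\inf\big\{\lambda\ge0:\ \mu\{|g|>\lambda\}\le t\big\}.
\]

Fix $\be>1$, $q=\be/(\be-1)$, $A_0>0$, $A_\infty\ge0$ and $B>0$. We consider measurable kernels $k:M\times M\to\R$ that satisfy the following conditions at every point of $M$:
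\begin{gather}
\int_{r_1\le d(x,y)\le r_2}|k(x,y)|^\be\dm(y)\le A_0\log\frac{V_x(r_2)}{V_x(r_1)}+B,
\quad 0<V_x(r_1)<V_x(r_2)\le1,\tag{K1}\label{K1}\\
\int_{r_1\le d(x,y)\le r_2}|k(x,y)|^\be\dm(y)\le A_\infty\log\frac{V_x(r_2)}{V_x(r_1)}+B,
\quad 1\le V_x(r_1)<V_x(r_2),\tag{K2}\label{K2}\\
\big(k(x,\cdot)\big)^*(t)\le Bt^{-1/\be},\qquad \big(k(\cdot,y)\big)^*(t)\le Bt^{-1/\be},\qquad t>0,\tag{K3$'$}\label{K3}\\
\int_{d(x,y)>R}|k(z,y)-k(x,y)|^\be\dm(y)\le B,\quad z\in B(x,r),\quad V_x(R)\ge2V_x(r).\tag{K4$'$}\label{K4}
\end{gather}
\emph{When $A_\infty=0$, condition \eqref{K4} is required only for $V_x(r)\le1$.}

These conditions cover all the kernels in \cite[Theorem 1]{MQ}. The Riesz-like kernels of that paper satisfy \eqref{K1} and \eqref{K2}, a version (K4) of \eqref{K4} with every factor $1+\delta>1$ in place of $2$, and the pointwise bounds
\begin{equation}
|k(x,y)|\le BV_x\big(d(x,y)\big)^{-1/\be},\qquad |k(x,y)|\le BV_y\big(d(x,y)\big)^{-1/\be}.\tag{K3}\label{K3pt}
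\end{equation}
The set $\{y:V_x(d(x,y))<t\}$ is an increasing union of balls of measure less than $t$, so \eqref{K3pt} implies \eqref{K3}. The alternative hypotheses allowed in \cite{MQ} when $A_\infty=0$ include \eqref{K3}, and (K4) for $V_x(r)\le1$.

Let
\[
Tf(x)=\int_Mk(x,y)f(y)\dm(y),\qquad \exp_j[t]=e^t-\sum_{i=0}^j\frac{t^i}{i!}.
\]

\begin{theorem}\label{thm}
Let $k$ satisfy \eqref{K1}, \eqref{K2}, \eqref{K3}, \eqref{K4}, let $p>0$, and let $f$ be measurable and supported in a ball.

\smallskip\noindent
{\rm(a)} If $\|f\|_q\le1$, then with $A=\max\{A_0,A_\infty\}$
\begin{equation}\label{exact}
\int_M\frac{\exp_{\lceil p/\be-1\rceil}\big[|Tf|^\be/A\big]}{1+|Tf|^{p\be/q}}\dm\le C\|Tf\|_p^p .
\end{equation}
{\rm(b)} If $\kappa>0$ and $\|f\|_q^q+\kappa\|Tf\|_q^q\le1$, then \eqref{exact} holds with $A=A_0$, and
\begin{equation}\label{ruf}
\int_M\exp_{\lceil q-2\rceil}\big[|Tf|^\be/A_0\big]\dm\le C .
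\end{equation}
{\rm(c)} If $A_\infty=0$ and $\|f\|_q\le1$, then \eqref{exact} holds with $A=A_0$, and
\begin{equation}\label{crit}
\int_M\exp_{\lceil q-2\rceil}\big[|Tf|^\be/A_0\big]\dm\le C\Big(1+\int_M\min\{1,|Tf|\}^\nu\dm\Big),
\end{equation}
where $\nu=\be\lceil q-1\rceil\ge q$.

\smallskip\noindent
The constants $C$ depend only on $\be,A_0,A_\infty,B,p$ and, in {\rm(b)}, on $\kappa$.
\end{theorem}

\begin{rk}\label{clause}
Theorem \ref{thm} contains every assertion of \cite[Theorem 1]{MQ} but one. The last clause there also states \eqref{ruf} under the hypotheses of (c), and in Section \ref{example} we show that this is false in general. Inequality \eqref{crit} is the optimal substitute, since its left side is at least a constant times $\int_M|Tf|^\nu\dm$. Thus, under the hypotheses of (c), \eqref{ruf} holds on a family of functions if and only if the last integral in \eqref{crit} is bounded on that family. This is the case when $\mu(M)<\infty$, or when $T$ is bounded on $L^q$. Note also that \eqref{crit} implies the bound $C(1+\|Tf\|_q^q)$ of \cite[Theorem 1]{FM3}, which is the result quoted for this case in \cite[Remark 5]{MQ}.
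\end{rk}

\begin{rk}
The proof applies without change when $k$ and $f$ take values in a Euclidean space and their product is the inner product, as in \cite[Remark 2]{MQ}.
\end{rk}

\begin{rk}
Conditions under which the exponential constants and the power $p\be/q$ are sharp are given in \cite[Theorem 2]{MQ}. That is a separate result, proved by test functions, and we do not revisit it.
\end{rk}

\section{Proof of Theorem \ref{thm}}\label{pfthm}

Let $A=\max\{A_0,A_\infty\}$ in (a), and $A=A_0$ in (b) and (c). Multiplying $k$ by $A^{-1/\be}$ affects the statement only through the values of the constants, so we assume that $A=1$.

We record two consequences of the hypotheses. First, for $\mu(S)<\infty$, the inequality $\int_S|g|\dm\le\int_0^{\mu(S)}g^*(t)\,dt$ and \eqref{K3} give
\begin{gather}
\int_S|k(x,y)|\dm(y)\le C\mu(S)^{1/q},\qquad \int_S|k(x,y)|\dm(x)\le C\mu(S)^{1/q},\label{weak}\\
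\int_S|k(x,y)|^{\be-1}\dm(y)\le C\mu(S)^{1/\be}.\label{weak2}
\end{gather}
Since $f\in L^1$, the function $k(x,y)f(y)$ is integrable on $S\times M$. Hence $u=Tf$ is given a.e.\ by an absolutely convergent integral, and the uses of Fubini's theorem below are justified.

Second, let $B_t(x)$ be the smallest ball of center $x$ and measure $t$ if $0<t<\mu(M)$, and let $B_t(x)=M$ if $t\ge\mu(M)$. Put $\tau=\infty$ in (a) and (c), and $\tau=4/\kappa$ in (b). Then
\begin{equation}\label{annulus}
\int_{B_t(x)\setminus B_s(x)}|k(x,y)|^\be\dm(y)\le\log\frac ts+C,\qquad 0<s\le t\le\tau .
\end{equation}
To see this, apply \eqref{K1} to the part of the annulus inside $B_1(x)$ and \eqref{K2} to the rest, letting the outer radius tend to infinity if $t\ge\mu(M)$. In (a) and (c) we have $A_0,A_\infty\le1$. In (b) we have $A_0=1$, and the second part contributes at most $A_\infty\log^+\tau+B$.

For $n=1,2,\dots$ define
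\[
E_n=\{|u|^\be\ge n\},\qquad \mu_n=\mu(E_n),\qquad b=1-\|f\|_q^q,\qquad \ep_n=\Big(\frac1n+b\Big)^{1/q}.
\]
All three parts of the theorem follow from the next estimate.

\begin{prop}\label{main}
Let $\|f\|_q\le1$ and $\gamma\ge0$. Let $t_1,t_2,\dots$ be positive real numbers such that, for each $n$,
\begin{itemize}
\item[\rm(i)] $\mu_1\le t_n\le\tau$, and $t_n\le(n/m)^\gamma\,t_m$ for all $m\le n$;
\item[\rm(ii)] either $\mu\{|u|>\ep_n\}\le t_n/4$, or else $A_\infty=0$ and $t_n\ge1$.
\end{itemize}
Then
\begin{equation}\label{sum}
\sum_{n=1}^\infty\frac{e^n\mu_n}{t_n}\le C,
\end{equation}
where $C$ depends only on $\be,A_0,A_\infty,B,\tau,\gamma$.
\end{prop}

We postpone the proof to Section \ref{pfprop} and deduce the theorem. We may assume that $u$ is not a.e.\ zero. On $\{|u|<1\}$ we have $\exp_j[|u|^\be]\le e|u|^{\be(j+1)}$. So on this set the integrand in \eqref{exact} is at most $e|u|^p$, and the integrand in \eqref{ruf} and \eqref{crit} is at most $e|u|^\nu\le e|u|^q$. These contributions are bounded by the respective right-hand sides, because $\|u\|_q^q\le1/\kappa$ in (b). On the remaining set,
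\begin{equation}\label{levels}
\int_{E_1}\frac{e^{|u|^\be}}{1+|u|^{p\be/q}}\dm\le e\sum_{n=1}^\infty\frac{e^n\mu_n}{n^{p/q}},
\qquad
\int_{E_1}e^{|u|^\be}\dm\le e\sum_{n=1}^\infty e^n\mu_n .
\end{equation}

\medskip\noindent\underline{\bf Proof of (a).}
We may assume that $\|u\|_p<\infty$. Take
\[
t_n=4\|u\|_p^p\,n^{p/q},\qquad \gamma=p/q .
\]
Chebyshev's inequality gives $\mu_1\le\|u\|_p^p$ and $\mu\{|u|>\ep_n\}\le\|u\|_p^p\,n^{p/q}$. Thus (i) and (ii) hold, and \eqref{exact} follows from \eqref{sum} and \eqref{levels}.

\medskip\noindent\underline{\bf Proof of (b).}
Now $\kappa\|u\|_q^q\le b\le\min\{1,\ep_n^q\}$, so $\mu_1$ and $\mu\{|u|>\ep_n\}$ are also at most $1/\kappa$. Hence (i) and (ii) hold with
\[
t_n=4\min\big\{\|u\|_p^p\,n^{p/q},\ 1/\kappa\big\},\qquad\gamma=p/q .
\]
By \eqref{sum}, the two sums in \eqref{levels} are at most $C\|u\|_p^p$ and $C/\kappa$, respectively.

\medskip\noindent\underline{\bf Proof of (c).}
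The first assertion is a case of (a). For \eqref{crit} we may assume that its right side is finite, so that $\mu_1\le\int_M\min\{1,|u|\}^\nu\dm<\infty$. Take $t_n=1+\mu_1$ and $\gamma=0$. By \eqref{sum}, the second sum in \eqref{levels} is at most $C(1+\mu_1)$.\hfill$\square$

\section{Proof of Proposition \ref{main}}\label{pfprop}

The first lemma removes the tail of the kernel beyond the scale $t_n$.

\begin{lemma}\label{subtract}
Let $x\in M$ and $t=t_n$. There is a measurable function $h$ on $M$ such that
\begin{gather}
|h|\le Ct^{-1/\be},\qquad \Big|\int_Mhf\dm\Big|\le\ep_n,\label{h1}\\
\int_{M\setminus B_s(x)}|k(x,y)-h(y)|^\be\dm(y)\le\log\frac ts+C,\qquad 0<s\le t.\label{h2}
\end{gather}
\end{lemma}

\begin{proof}
We first find $h$ satisfying \eqref{h1} and
\begin{equation}\label{h3}
\int_{M\setminus B_t(x)}|k(x,y)-h(y)|^\be\dm(y)\le B .
\end{equation}
If $t\ge\mu(M)$, take $h=0$. If $A_\infty=0$ and $t\ge1$, then $h=0$ works again, by \eqref{K2}. In all other cases (ii) shows that the set $G=B_{t/2}(x)\cap\{|u|\le\ep_n\}$ has measure at least $t/4$, and we let
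\[
h(y)=\frac1{\mu(G)}\int_Gk(z,y)\dm(z).
\]
Then $|h|\le C\mu(G)^{-1/\be}$ by \eqref{weak}, and $\int_M hf\dm$ is the mean of $u$ over $G$. This gives \eqref{h1}. Jensen's inequality and \eqref{K4}, for the balls $B_{t/2}(x)$ and $B_t(x)$, give \eqref{h3}. Note that $t<1$ here if $A_\infty=0$, so \eqref{K4} is available.

On $B_t(x)\setminus B_s(x)$ we use
\[
|k-h|^\be\le|k|^\be+C\big(|k|^{\be-1}t^{-1/\be}+t^{-1}\big).
\]
By \eqref{annulus} and \eqref{weak2}, the integral of the right side over this annulus is at most $\log(t/s)+C$. Adding \eqref{h3} we obtain \eqref{h2}.
\end{proof}

From now on we consider only indices $n$ with $\mu_n>0$, since the others contribute nothing to \eqref{sum}. For each of them choose a set $F_n$ with
\[
\mu(F_n)=\mu_n,\qquad \{|f|>f^*(\mu_n)\}\subseteq F_n\subseteq\{|f|\ge f^*(\mu_n)\},
\]
and put
\[
a_n=b+\int_{F_n}|f|^q\dm=1-\int_{M\setminus F_n}|f|^q\dm .
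\]

\begin{lemma}\label{two}
There are constants $C_1,C_2>0$ such that the numbers
\[
D_n=\log\frac{t_n}{\mu_n}-n+C_1
\]
satisfy
\begin{gather}
1+\frac{\be-1}2\,na_n\le D_n,\label{I}\\
\log\frac{\mu_m}{\mu_n}\le2D_n+C_2\,na_m,\qquad m\le n.\label{II}
\end{gather}
\end{lemma}

\begin{proof}
Fix $m\le n$, and write
\[
s=\mu_m,\qquad t=t_n,\qquad a=a_m,\qquad Y=1+\log\frac{\mu_m}{\mu_n}\ge1 .
\]
By (i), $s\le t$. Let $f_1=f\chi_{F_m}$ and $f_2=f-f_1$. The values of $|f|$ outside $F_m$ do not exceed those on $F_m$, so
\[
\|f_1\|_q^q\le a,\qquad \|f_2\|_q^q=1-a,\qquad |f_2|\le(a/s)^{1/q}.
\]
For a.e.\ $x$, with $h$ as in Lemma \ref{subtract} and $k_x=k(x,\cdot)$, we have
\[
Tf_2(x)=\int_{M\setminus B_s(x)}(k_x-h)f_2\dm+\int_{B_s(x)}(k_x-h)f_2\dm-\int_{F_m}hf_1\dm+\int_Mhf\dm .
\]
We estimate the first integral by H\"older's inequality and \eqref{h2}. By \eqref{weak} and \eqref{h1}, the second is at most $C(a/s)^{1/q}(s^{1/q}+st^{-1/\be})\le Ca^{1/q}$ in absolute value. The third is at most $Ct^{-1/\be}s^{1/\be}a^{1/q}\le Ca^{1/q}$. The fourth is at most $\ep_n\le n^{-1/q}+a^{1/q}$, since $b\le a$. Therefore
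\begin{equation}\label{f2}
|Tf_2|\le(1-a)^{1/q}\Big(\log\frac ts+C\Big)^{1/\be}+Ca^{1/q}+n^{-1/q}\qquad\text{a.e.}
\end{equation}

For $f_1$ we do not need a sharp constant. Let
\[
g(y)=\frac1{\mu_n}\int_{E_n}|k(x,y)|\dm(x).
\]
By \eqref{weak} we have $g\le C\mu_n^{-1/\be}$, and $\int_Sg\dm\le C\mu(S)^{1/q}$ whenever $\mu(S)<\infty$. Taking $S\subseteq\{g>\lambda\}$ we find that $\mu\{g>\lambda\}\le C\lambda^{-\be}$. Hence $g^*(\sigma)^\be\le C/\max\{\sigma,\mu_n\}$, and
\begin{equation}\label{f1}
\frac1{\mu_n}\int_{E_n}|Tf_1|\dm\le\int_{F_m}g|f_1|\dm
\le Ca^{1/q}\bigg(\int_0^s\frac{d\sigma}{\max\{\sigma,\mu_n\}}\bigg)^{1/\be}=Ca^{1/q}Y^{1/\be}.
\end{equation}

Averaging $n^{1/\be}\le|Tf_1|+|Tf_2|$ over $E_n$, we get from \eqref{f2} and \eqref{f1}
\[
n^{1/\be}\le(1-a)^{1/q}\Big(\log\frac ts+C\Big)^{1/\be}+Ca^{1/q}Y^{1/\be}+n^{-1/q}.
\]
Multiply by $\be n^{1/q}$, and apply Young's inequality $\be v^{1/q}w^{1/\be}\le(\be-1)v+w$ to the first term on the right, with $v=n(1-a)$. The result is
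\[
\be n\le(\be-1)n(1-a)+\log\frac ts+C+C(na)^{1/q}Y^{1/\be}.
\]
Since $\log(t/s)=\log(t_n/\mu_n)-Y+1$, this says that
\begin{equation}\label{key}
(\be-1)\,na+Y\le\log\frac{t_n}{\mu_n}-n+C+C(na)^{1/q}Y^{1/\be}.
\end{equation}
We use Young's inequality on the last term in two ways. If $m=n$, then $Y=1$ and this term is at most $\frac{\be-1}2na+C$, which gives \eqref{I} for $C_1$ large. For any $m\le n$ it is at most $\frac12Y+Cna$, which gives \eqref{II} for $C_1,C_2$ large.
\end{proof}

\noindent\underline{\bf Proof of \eqref{sum}.}
We have to show that $\sum_n e^{-D_n}\le C$. Let $\theta_n=C_2a_n+\gamma/n$. By \eqref{I},
\begin{equation}\label{theta}
D_n\ge1,\qquad n\theta_n\le CD_n .
\end{equation}
If $\theta_n>1/2$, then $n\le CD_n$, so these indices contribute at most $\sum_{n\ge1}e^{-n/C}$.

Let $J$ be the set of the remaining indices, and let $m\le n$ both belong to $J$. By (i), $\log(t_n/t_m)\le\gamma(n-m)/m$. The definition of $D_n$ and \eqref{II} then give
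\begin{align*}
n-m&=\log\frac{\mu_m}{\mu_n}+\log\frac{t_n}{t_m}+D_m-D_n\\
&\le D_m+D_n+C_2\,ma_m+\theta_m(n-m).
\end{align*}
Here $\theta_m\le1/2$, and $C_2\,ma_m\le CD_m$ by \eqref{theta}. Hence
\[
|n-m|\le C(D_m+D_n),\qquad m,n\in J .
\]
If $J$ is not empty, choose $m_0\in J$ with $D_{m_0}\le2\inf_{n\in J}D_n$. Then $|n-m_0|\le CD_n$ for all $n\in J$, and
\[
\sum_{n\in J}e^{-D_n}\le\sum_{n\in\mathbb Z}e^{-|n-m_0|/C}\le C .
\]
This proves Proposition \ref{main}, and with it Theorem \ref{thm}.\hfill$\square$

\section{A counterexample when $A_\infty=0$}\label{example}

We show that \eqref{ruf} does not follow from $A_\infty=0$ and $\|f\|_q\le1$, even for a Riesz-like kernel in the sense of \cite{MQ}. Take $M=\R$ with Lebesgue measure, so that $V_x(r)=2r$. For any $\be>1$ and $x\ne y$ let
\[
k(x,y)=K(|x-y|),\qquad K(r)=\frac{r^{-1/\be}}{\log(e+r)} .
\]
Since $K(r)\le r^{-1/\be}$, condition \eqref{K1} holds with $A_0=2$, and \eqref{K3pt} holds. Since $\be>1$, the function $K^\be$ is integrable at infinity, so \eqref{K2} holds with $A_\infty=0$. Moreover $|K'(r)|\le Cr^{-1-1/\be}$. Hence, for $|z-x|\le r$ and $|y-x|>R\ge(1+\delta)r$,
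\[
|k(z,y)-k(x,y)|\le C_\delta\,r\,|x-y|^{-1-1/\be},
\]
and integration in $y$ gives (K4) for every $\delta>0$.

Let $f_L=L^{-1/q}\chi_{[0,L]}$, so that $\|f_L\|_q=1$. Since $K$ is decreasing,
\[
Tf_L\ge L^{1/\be}K(L)=\frac1{\log(e+L)}\qquad\text{on }[0,L].
\]
Consequently, for some $c>0$ independent of $L$,
\[
\int_\R\exp_{\lceil q-2\rceil}\big[|Tf_L|^\be/A_0\big]\,dx\ge\frac{c\,L}{\big(\log(e+L)\big)^\nu}\to\infty,\qquad L\to\infty .
\]
The failure comes from the large set where $Tf_L$ is small, which is what the last integral in \eqref{crit} accounts for.

\end{document}
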